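\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\cO{\mathcal O}
\def\cK{\mathcal K}
\def\DE{\mathrm E}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\title{Equalized $\C^*$-actions on varieties with small Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14L30; Secondary 14J45, 14M17}

\begin{document}

\begin{abstract}
We classify the smooth complex projective varieties that admit an equalized $\C^*$-action and whose Betti numbers $b_2,b_4,b_6,b_8$ are at most one. Such a variety is a projective space, a quadric, or the $27$-dimensional Freudenthal variety of type $\DE_7$. Nothing is assumed about the dimension, the bandwidth or the fixed locus, and the condition on $b_8$ cannot be removed. If the sink and the source have positive dimension, it suffices that the action be equalized at these two components.
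\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
An action of $\C^*$ on a smooth projective variety $X$ is \emph{equalized} if all its nonzero tangent weights at fixed points are $\pm1$. Occhetta, Romano, Sol\'a Conde and Wi\'sniewski \cite{ORSW} studied these actions through the birational maps between their quotients. For Picard number one, they related bandwidth one to varieties with two projective bundle structures and bandwidth two to Atiyah flips. They also showed that bandwidth three with isolated sink and source occurs on exactly four varieties, the largest being the Freudenthal variety $\DE_7(7)$. One of their motivations was the LeBrun--Salamon conjecture, of which proofs have recently appeared \cite{OAI,HLW}. The broader problem is to decide which varieties of arbitrary dimension carry a $\C^*$-action.

Later classifications allow any bandwidth, but they keep an isolated extremal point and add a hypothesis close to homogeneity. Liu \cite{Liu} assumes that two general points of $X$ are the ends of an action with scalar weights at both. Occhetta and Sol\'a Conde \cite{OS} assume that $T_X$ is nef.

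A second line of work imposes topological conditions. It goes back to Petrie \cite{Pe}, and to Tolman's problem of describing Hamiltonian circle actions on manifolds with the even Betti numbers of $\P^n$. This problem was solved in real dimension six by Tolman \cite{To} and for two fixed components by Li and Tolman \cite{LT}. K\"ahler manifolds with few fixed components were studied by Li \cite{Li}. These results prescribe the even Betti numbers in all degrees.

We show that, for equalized actions, four Betti numbers are enough to determine the variety.

\subsection{Contents of the paper}
We consider the condition
\begin{equation}\tag{B}\label{B}
b_2(X)=1,\qquad b_4(X),\ b_6(X),\ b_8(X)\le 1 .
\end{equation}
Our main result is the following (Theorem \ref{thm:main}).

\begin{theorem*}
Let $X$ be a smooth projective variety of dimension $n$ that satisfies \eqref{B} and admits a nontrivial equalized $\C^*$-action. Then $X$ is isomorphic to $\P^n$, to the quadric $Q^n$, or to $\DE_7(7)$.
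\end{theorem*}

When neither end of the action is a point, the weights at the other fixed components may be arbitrary (Theorem \ref{thm:positive}).

\begin{theorem*}
Let $X$ satisfy \eqref{B}. Suppose that $X$ has a nontrivial $\C^*$-action whose sink and source have positive dimension, and which is equalized at these two components. Then $X$ is $\P^n$ or $Q^n$.
\end{theorem*}

Section \ref{sec:prelim} collects known results. In Section \ref{sec:moments} we encode the first four equivariant Chern characters of $X$ in a linear operator on polynomials of degree at most four. Each fixed component imposes linear conditions on this operator, and the resulting system is overdetermined.

Section \ref{sec:bundles} contains an inequality for varieties with two projective bundle structures. We need it for actions with only two fixed components, where Chern classes of low degree give no obstruction. The two theorems are proved in Sections \ref{sec:positive} and \ref{sec:isolated}.

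In Section \ref{sec:appl} we apply them to subvarieties of small codimension, to branched covers of $\P^n$, and to varieties with the Betti numbers of $\P^n$. The last application solves Tolman's problem for equalized actions on projective varieties. We also show by examples that the hypotheses are needed. We do not treat actions with arbitrary weights at the sink and the source. In particular, Tolman's problem for isolated fixed points is not settled here.

\subsection{Notation, conventions}
We work over $\C$ and follow the notation of \cite{ORSW}. Throughout, $X$ is a smooth projective variety of dimension $n$ with a nontrivial action of $H=\C^*$. Cohomology has rational coefficients unless otherwise stated, and a line bundle is identified with its first Chern class. For a vector bundle $V$ we put $p_i(V)=i!\,\ch_i(V)$, so that $p_0(V)=\rk V$ and $p_1(V)=c_1(V)$. The symbol $\mathcal D(i)$ denotes the rational homogeneous variety given by the node $i$ of the Dynkin diagram $\mathcal D$.

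\section{Preliminaries}\label{sec:prelim}

In this section we recall the facts on torus actions and rational curves that will be used later.

\subsection{$\C^*$-actions}
On a fixed component $Y$ we have the weight decomposition
$$T_X|_Y=\bigoplus_{w\in\Z}T_w,\qquad T_0=T_Y .$$
Let $\nu^+(Y)$ be the total rank of the summands with $w>0$. The action is \emph{equalized at} $Y$ if $T_w=0$ for $|w|\ge2$.

The \emph{sink} $Y_-$ is the component with no positive weights, and the \emph{source} $Y_+$ is the one with no negative weights. All other components are \emph{inner}. We write $N_\pm$ for the normal bundle of $Y_\pm$ and $c_\pm$ for its rank.

The Bia{\l}ynicki-Birula cells $X^\pm(Y)=\{x:\lim_{s\to0}s^{\pm1}x\in Y\}$ are smooth and locally closed, and $X^-(Y)$ has codimension $\nu^+(Y)$ \cite{BB}. Moreover
\begin{equation}\label{eq:betti}
b_k(X)=\sum_Y b_{k-2\nu^+(Y)}(Y).
\end{equation}
If the action is equalized at $Y_\pm$, then the open cell $X^\pm(Y_\pm)$ is the total space of $N_\pm$. Indeed, its transition functions commute with homotheties, so they are linear.

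Suppose that $b_2(X)=1$. Then $X$ is Fano, and we denote by $L$ the ample generator of $\Pic(X)$. We linearize $L$ so that its weight $\mu(Y)$ on the fibers over a fixed component $Y$ satisfies $\mu(Y_-)=0$. We call $\mu(Y)$ the \emph{level} of $Y$. The \emph{bandwidth} is $\delta=\mu(Y_+)$.

\begin{lemma}[{\cite[Section 2]{ORSW}}]\label{lem:basic}
Assume that $b_2(X)=1$.
\begin{enumerate}
\item Let $C$ be the closure of a nontrivial orbit, with tangent weight $w>0$ at its source $y_+$ and with sink $y_-$. Then $\mu(y_+)-\mu(y_-)=w\,(L\cdot C)$. In particular $0<\mu(Y)<\delta$ for every inner component $Y$.
\item If $w=1$, the splitting type of $T_X$ on $C$ consists of the differences between the weights at $y_+$ and the weights at $y_-$, suitably ordered.
\item If $\dim Y_->0$, then $Y_-$ is Fano, $\Pic(Y_-)=\Z L$, and $\nu^+(Y)\ge2$ for all $Y\ne Y_-$. The analogous statement holds for $Y_+$.
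\end{enumerate}
\end{lemma}

The exceptional variety will be recognized through the following result.

\begin{theorem}[{\cite[Section 8]{ORSW}}]\label{thm:bw3}
Suppose that $X$ has Picard number one and an equalized action of bandwidth three with isolated sink and source. Then $X$ is one of $\mathrm C_3(3)$, $\mathrm A_5(3)$, $\mathrm D_6(6)$, $\DE_7(7)$, of dimensions $6,9,15,27$.
\end{theorem}

We also use the Kobayashi--Ochiai theorem \cite{KO}: a Fano $n$-fold of index $n+1$ is $\P^n$, and one of index $n$ is $Q^n$.

\subsection{Rational curves}

\begin{lemma}\label{lem:chain}
Assume that $b_2(X)=1$ and that $X$ contains a free rational curve of $L$-degree $e$. Then $Y_-$ and $Y_+$ are joined by a connected union of $H$-invariant irreducible curves, each of $L$-degree at most $e$.
\end{lemma}

\begin{proof}
The deformations of the curve cover $X$. As $X$ has Picard number one, any two of its points are joined by a chain of curves of degree at most $e$ \cite[Section IV.4]{Ko}. Choose such a chain $Z$ meeting $Y_-$ and $Y_+$. The limit cycle $\lim_{s\to0}sZ$ is connected and invariant, it meets $Y_-$ and $Y_+$, and its components have degree at most $e$.
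\end{proof}

Let $Y$ be a Fano manifold of Picard number one, and let $\cK$ be an irreducible dominating family of rational curves of the least possible degree. For general $y\in Y$, the fiber $\cK_y$ of the universal family over $y$ is smooth and projective. Its dimension is $r=-K_Y\cdot C-2$, where $[C]\in\cK$. The tangent map $\tau$, from $\cK_y$ to the space of lines in $T_{Y,y}$, is a finite morphism \cite{Ke}.

\begin{theorem}\label{thm:vmrt}
In this situation the following hold.
\begin{enumerate}
\item {\rm(\cite{AC})} Suppose that $\ell\in\HH^2(Y)$ has degree one on the curves of $\cK$ and that $p_2(T_Y)=B\ell^2$. Then $c_1(\cK_y)=\frac12(B+r)\,\tau^*\cO(1)$.
\item {\rm(\cite{Ar,Hw,CMSB})} If $\tau(\cK_y)$ is a single linear subspace, then $Y$ is a projective space and $\cK$ is its family of lines.
\end{enumerate}
\end{theorem}

\section{Chern characters and weights}\label{sec:moments}

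Here we translate condition \eqref{B} into identities between the weights at different fixed components. The polynomial dependence of Chern classes on the moment map is a familiar tool (see \cite{To,LT}). We will use the derivatives of these polynomials as well as their values. Let $\Q[w]_{\le4}$ be the space of polynomials of degree at most four.

\begin{proposition}\label{prop:Phi}
Assume \eqref{B}. There is a linear map $\Phi\colon\Q[w]_{\le4}\to\Q[u]$ with $\deg\Phi(g)\le\deg g$ such that, for every fixed component $Y$ and every $i\ge0$,
\begin{equation}\label{eq:star}
\Phi(g)^{(i)}\big(\mu(Y)\big)\cdot L^i=\sum_{w}g^{(i)}(w)\,p_i(T_w)\qquad\text{in }\HH^{2i}(Y).
\end{equation}
Here $(i)$ denotes the $i$-th derivative. The coefficient of $u$ in $\Phi(w)$ is the index of $X$.
\end{proposition}

\begin{proof}
Let $t\in\HH^2_H(\mathrm{pt})$ be the class of the character of weight one, and let $h\in\HH^2_H(X)$ be the equivariant first Chern class of $L$. The map $\HH^*_H(X)\to\HH^*(X)$ is surjective, with kernel generated by $t$ \cite{Ki}. By \eqref{B} and induction on $j$, the monomials in $h$ and $t$ span $\HH_H^{2j}(X)$ for $j\le4$.

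For $0\le j\le4$ we may therefore write the equivariant class $p_j(T_X)$ as $F_j(h,t)$, with $F_j$ homogeneous of degree $j$. Define $\Phi(w^j)=\varphi_j(u):=F_j(u,1)$. Setting $t=0$ in $F_1$ gives the assertion on the index.

In $\HH^*_H(Y)=\HH^*(Y)[t]$ we have $h=L+\mu(Y)t$. The equivariant Chern roots of $T_w$ are its ordinary roots shifted by $wt$. Hence
$$\sum_i\frac{\varphi_j^{(i)}(\mu(Y))}{i!}\,L^i\,t^{j-i}=\sum_w\sum_i\binom ji w^{j-i}\,p_i(T_w)\,t^{j-i}.$$
Comparing coefficients gives \eqref{eq:star} for $g=w^j$, and so for all $g$.
\end{proof}

Note that $L^i\neq0$ in $\HH^{2i}(Y)$ whenever $i\le\dim Y$. The next lemma shows that the two extremal components determine $\Phi$ up to four constants.

\begin{lemma}\label{lem:four}
Assume \eqref{B}, that the action is equalized at $Y_-$ and $Y_+$, and that $\dim Y_\pm\ge2$. Put $x=u/\delta$ and $\ell=L/\delta$. Then there are $A,B,C,D\in\Q$ such that
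\begin{equation}\label{eq:four}
\Phi(g)=A\,g(0)+B\,g(x)+C\,g(x-1)+D\,g(2x-1)
\end{equation}
for all $g\in\Q[w]_{\le4}$. Moreover $B,C>0$, and
\begin{equation}\label{eq:data}
\begin{aligned}
c_-&=C+D,& c_1(N_-)&=(C+2D)\ell,& c_1(Y_-)&=B\ell,& p_2(T_{Y_-})&=B\ell^2,\\
c_+&=B+D,& c_1(N_+)&=(B+2D)\ell,& c_1(Y_+)&=C\ell,& p_2(T_{Y_+})&=C\ell^2 .
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the space of linear maps $\Psi\colon\Q[w]_{\le4}\to\Q[u]$ that do not increase degrees and satisfy, for $i=0,1,2$,
\begin{align*}
g^{(i)}(0)=g^{(i)}(-1)=0&\ \Longrightarrow\ \Psi(g)^{(i)}(0)=0,\\
g^{(i)}(0)=g^{(i)}(1)=0&\ \Longrightarrow\ \Psi(g)^{(i)}(\delta)=0 .
\end{align*}
By \eqref{eq:star} we have $\Phi\in\mathcal S$. The four maps on the right of \eqref{eq:four} also lie in $\mathcal S$, and their values on $1,w,w^2$ show that they are linearly independent. So it suffices to prove that $\dim\mathcal S\le4$.

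Suppose that $\Psi\in\mathcal S$ vanishes on the polynomials of degree less than $j$. Then $f=\Psi(w^j)$ equals $\Psi(g)$ for every monic $g$ of degree $j$. For $i\le j-2$ we can choose such a $g$ with $g^{(i)}$ vanishing at two prescribed points. Hence $f$ vanishes to order at least $j-1$ both at $0$ and at $\delta$. Since $\deg f\le j$, for $j=0,1,2,3,4$ the polynomial $f$ lies in a space of dimension $1,2,1,0,0$, respectively. This proves \eqref{eq:four}.

Now apply \eqref{eq:star} at $Y_-$, choosing $g$ with $g^{(i)}=1+w$ and then with $g^{(i)}=-w$. We obtain
$$p_i(T_{Y_-})=B\ell^i\quad(i=1,2),\qquad p_i(N_-)=(C+2^iD)\ell^i\quad(i=0,1).$$
The computation at $Y_+$ is the same, with $g^{(i)}=1-w$ and $g^{(i)}=w$. Finally, $B$ and $C$ are positive because $Y_\pm$ are Fano.
\end{proof}

\begin{proposition}\label{prop:noinner}
Under the hypotheses of Lemma \ref{lem:four}, the action has no inner fixed component.
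\end{proposition}

\begin{proof}
Let $Y$ be inner and put $x=\mu(Y)/\delta$, so that $0<x<1$. Consider
$$g(w)=w\,(w^2-1)\,(w-2x+1).$$
Since $|2x-1|<1$, this polynomial is nonnegative at every integer. Thus \eqref{eq:star} with $i=0$ gives
$$\Phi(g)(\mu(Y))=\sum_w g(w)\rk T_w\ge0 .$$
On the other hand $g(0)=g(2x-1)=0$, and \eqref{eq:four} gives
$$\Phi(g)(\mu(Y))=-B\,x(1-x)^2(1+x)-C\,x^2(1-x)(2-x)<0 .$$
This is a contradiction.
\end{proof}

\section{Varieties with two projective bundle structures}\label{sec:bundles}

In this section there is no action, and \eqref{B} is not assumed. Let $\pi_\pm\colon E\to Y_\pm$ be two projective bundle structures on a smooth projective variety, with fibers $\P^{c_\pm-1}$, where $c_\pm\ge2$ and $b_2(Y_\pm)=1$. Let $\ell_\pm\in\HH^2(Y_\pm)$ be classes such that $\ell_\mp$ has degree one on the lines in the fibers of $\pi_\pm$.

Let $R$ and $R_\pm\subset R$ be the even cohomology rings of $E$ and $Y_\pm$ with complex coefficients, graded by half the degree. Then $R$ is a free $R_\pm$-module with basis $1,\ell_\mp,\dots,\ell_\mp^{c_\pm-1}$. The monic relations over $R_-$ and over $R_+$ have the form
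\begin{equation}\label{eq:groth}
\ell_+^{c_-}-d_-\ell_-\ell_+^{c_--1}+\dots=0,\qquad
\ell_-^{c_+}-d_+\ell_+\ell_-^{c_+-1}+\dots=0,
\end{equation}
with $d_\pm\in\Q$.

\begin{proposition}\label{prop:cartan}
We have $|d_-d_+|\le c_-c_+$.
\end{proposition}

If $\ell_\pm$ were nonzero functions on a finite set, this would follow by comparing their maxima in \eqref{eq:groth}. Since they are nilpotent, we first omit the relations of high degree and then restore them one degree at a time. This approach was suggested by the trace estimate for families of rational curves outlined by Jiang and Li \cite{JL}. We use none of their results.

\begin{proof}
Assume that $|d_-d_+|>c_-c_+$.

\medskip\noindent\emph{Step 1: models and paths.}
A \emph{model of order} $a\ge2$ consists of a finitely generated commutative graded algebra $S$ with $S_0=\C$, two graded subalgebras $S_\pm$, and a graded homomorphism $\phi\colon S\to R$ with $\phi(S_\pm)\subset R_\pm$. We require that:
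\begin{itemize}
\item the maps $S\to R$ and $S_\pm\to R_\pm$ are bijective in degrees less than $a$, so that we may regard $\ell_\pm$ as an element of $S_\pm$;
\item $S$ is a free $S_\pm$-module with basis $1,\ell_\mp,\dots,\ell_\mp^{c_\pm-1}$.
\end{itemize}
The monic relations satisfied by $\ell_\mp$ over $S_\pm$ map to \eqref{eq:groth}, so they begin with the same two terms.

A \emph{point} of the model is an algebra homomorphism $z\colon S\to\C$. Choose homogeneous generators $s_i$ of $S$, including $\ell_\pm$, and put
$$\|z\|=\max_i|s_i(z)|^{1/\deg s_i}.$$
Other generators give a function comparable to this one. The grading defines a rescaling of points with $\|\lambda\cdot z\|=|\lambda|\,\|z\|$, and the sets $\{\|z\|\le r\}$ are compact.

Two points are \emph{adjacent} if they agree on $S_-$ or on $S_+$. This relation is closed and is preserved by rescaling. Each $s_i$ satisfies a homogeneous monic equation over $S_-$ and one over $S_+$. Hence there is a constant $M$ with $\|z'\|\le M\|z\|$ for all adjacent $z,z'$.

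An \emph{expanding path} is a sequence of points $(z_k)_{k\ge0}$, each adjacent to the next, such that $\liminf_k\|z_k\|^{1/k}>1$.

\medskip\noindent\emph{Step 2: some model has an expanding path.}
We may assume that $c:=c_+\ge c_-$. For a graded algebra $P$, let $P^{<c}$ be the commutative algebra generated by $P_1,\dots,P_{c-1}$, subject only to the relations that hold in $P$ in degrees less than $c$. Take $S=R^{<c}$, with its natural map to $R$.

The polynomial ring $R_+^{<c}[\ell_-]$ is presented in degrees less than $c$ and agrees with $R$ in those degrees. Hence it equals $S$. Write the second relation of \eqref{eq:groth} as $v+b=0$, where $b\in R_+$ is its constant term. The polynomial $v=\ell_-^c+\cdots$ has coefficients of degree less than $c$, so it defines an element of $S$, and $\phi(v)=-b$. We set $S_+=R_+^{<c}[v]$.

If $c_-=c$, we define $S_-$ in the same way. If $c_-<c$, then $S$ is the quotient of $R_-^{<c}[\ell_+]$ by the first relation of \eqref{eq:groth}, and we set $S_-=R_-^{<c}$. In both cases we have a model of order $c$.

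As $S=R_+^{<c}[\ell_-]$, there is a point $z_0$ with $\ell_-(z_0)=1$. The points agreeing with a given point $z$ on $S_-$ correspond to the roots of a monic polynomial of degree $c_-$. These roots have sum $d_-\ell_-(z)$, so one such point $z'$ satisfies
$$|\ell_+(z')|\ge\frac{|d_-|}{c_-}\,|\ell_-(z)| .$$
The same holds with the signs exchanged. Alternating the two moves, starting from $z_0$, gives an expanding path.

\medskip\noindent\emph{Step 3: raising the order.}
Consider a model of order $a$ with an expanding path $(z_k)$. For each sign,
$$S_a=(S_\pm)_a\oplus\bigoplus_{j=1}^{c_\pm-1}(S_\pm)_{a-j}\,\ell_\mp^j .$$
The space $R_a$ has the same decomposition, and $\phi$ is bijective on all summands but the first. Therefore $K=\ker(S_a\to R_a)$ is contained in $S_-\cap S_+$, and $R_a=\phi(S_a)+(R_\pm)_a$.

The algebras $S/KS$ and $S_\pm/KS_\pm$ form a model of order $a$. We claim that it has an expanding path. Choose $\lambda>1$ with $\lambda^{-k}\|z_k\|\to\infty$. Taking minima of this sequence over its tails, we find infinitely many $k$ such that
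$$\|z_{k+j}\|\ge\lambda^j\|z_k\|\qquad\text{for all }j\ge0 .$$
For these $k$, the point $\|z_k\|^{-1}\cdot z_{k+j}$ has norm between $\lambda^j$ and $M^j$. Along a subsequence these points converge, for every $j$, to a point $z_j'$. The $z'_j$ form an expanding path. Every $q\in K$ is constant along $(z_k)$, because it lies in $S_-\cap S_+$. Hence
$$q(z'_j)=\lim_k\|z_k\|^{-a}\,q(z_0)=0,$$
which proves the claim. We may thus assume that $K=0$.

Next choose $r_1,\dots,r_m\in(R_-)_a$ giving a basis of $R_a/\phi(S_a)$. Write $r_i=r_i'+\phi(\sigma_i)$, with $r_i'\in(R_+)_a$ and $\sigma_i\in S_a$. Adjoin variables $y_i$ of degree $a$, with $\phi(y_i)=r_i$, and set
$$S'=S[y_i],\qquad S'_-=S_-[y_i],\qquad S'_+=S_+[y_i-\sigma_i].$$
This is a model of order $a+1$. The path lifts to it: at a step along $S_-$ we keep the values of the $y_i$, and at a step along $S_+$ we keep those of the $y_i-\sigma_i$. The lifted path is still expanding.

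\medskip\noindent\emph{Step 4: conclusion.}
Iterating Step 3, we obtain models of arbitrarily large order with an expanding path. No variables are adjoined in degrees greater than $\dim E$, so all these algebras are generated in degrees at most $\dim E$. Once the order exceeds $2\dim E$, the algebra $S$ vanishes in the degrees from $\dim E+1$ to $2\dim E$, and hence in all higher degrees. Its only point then has norm zero, a contradiction.
\end{proof}

\section{Actions with extremal components of positive dimension}\label{sec:positive}

We now combine the two preceding sections.

\begin{theorem}\label{thm:positive}
Assume that $X$ satisfies \eqref{B}, that $\dim Y_\pm>0$, and that the action is equalized at $Y_-$ and $Y_+$. Then $X$ is $\P^n$ or $Q^n$.
\end{theorem}

\begin{proof}
Suppose first that an extremal component, say $Y_-$, is a curve. By Lemma \ref{lem:basic}(3) it is $\P^1$, and the open cell $U=X^-(Y_-)$ has complement of codimension at least two. The cell is the total space of a sum of line bundles on $\P^1$, so it is toric. Its torus acts on
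$$\bigoplus_{m\geq 0}\HH^0(U,mL)=\bigoplus_{m\geq 0}\HH^0(X,mL),$$
and hence on $X$. Thus $X$ is a smooth toric variety of Picard number one, that is, $X\simeq\P^n$.

From now on let $\dim Y_\pm\ge2$. We use the notation of Lemma \ref{lem:four} and put $d=-D$. By Proposition \ref{prop:noinner}, the fixed locus is $Y_-\sqcup Y_+$. In particular every nontrivial orbit closure has $L$-degree $\delta$. By Lemma \ref{lem:basic}(3) we have $c_\pm\ge2$.

\medskip\noindent\emph{Step 1: we may assume that $c_1(N_-)$ is nef.}
The group $H$ acts freely on $X^\circ=X\setminus(Y_-\cup Y_+)$. The quotient $E$ is the bundle of lines in $N_-$ and also the bundle of lines in $N_+$. Let $\pi_\pm\colon E\to Y_\pm$ be the projections, and let $\ell_\pm=\pi_\pm^*\ell$.

Restrict $h$ to $\HH^*_H(X^\circ)=\HH^*(E)$ through each of the two open cells. This gives $\delta\ell_-=\delta\ell_++\delta t$. The tautological subbundle $M_\pm\subset\pi_\pm^*N_\pm$ has weight $\pm1$ and a nowhere vanishing invariant section on $X^\circ$. Therefore
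\begin{equation}\label{eq:taut}
c_1(M_-)=t=\ell_--\ell_+,\qquad c_1(M_+)=\ell_+-\ell_- .
\end{equation}
So we are in the setting of Section \ref{sec:bundles}. The relations \eqref{eq:groth} express the vanishing of the top Chern classes of $\pi_\pm^*N_\pm\otimes M_\pm^{-1}$, and \eqref{eq:data} gives $d_-=d_+=d$.

By Proposition \ref{prop:cartan}, $d^2\le c_-c_+$. After inverting the action if necessary, we have $d\le c_-$. Then $c_1(N_-)=(c_--d)\ell$ is nef.

\medskip\noindent\emph{Step 2: every free rational curve $f\colon\P^1\to Y_-$ has $\deg f^*\ell\ge1$.}
Suppose that $\deg f^*\ell<1$. A line subbundle $M\subset f^*N_-$ defines a lift of $f$ to $E$. By \eqref{eq:taut}, the nef class $\ell_+$ has degree $\deg f^*\ell-\deg M$ on this lift. Hence $\deg M\le0$.

As $\deg f^*N_-\ge0$, the bundle $f^*N_-$ is trivial, so $f$ is free in $X$. Its $L$-degree is less than $\delta$. By Lemma \ref{lem:chain}, $Y_-$ and $Y_+$ are joined by invariant curves of degree less than $\delta$. One of these curves must be the closure of a nontrivial orbit, which is impossible.

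\medskip\noindent\emph{Step 3: $Y_-$ is a projective space and $\delta=1$.}
The lines in the fibers of $\pi_+$ have $\ell_-$-degree one, and their images cover $Y_-$. Rational curves of bounded degree through a general point $y\in Y_-$ are free. By Step 2, the lines whose image contains $y$ map birationally onto their images, and these images belong to a dominating family $\cK$ of minimal degree. By \eqref{eq:data}, $r=\dim\cK_y=B-2$.

We claim that $\cK_y$ is connected. Over a dense open subset of $Y_-$, the components of the fibers $\cK_y$ form a finite \'etale cover. This cover is connected, since the universal family is irreducible. The lines in the fibers of $\pi_+$ with a marked point over $y$ form a $\P^{c_+-2}$-bundle over $\pi_-^{-1}(y)$. They select one component of $\cK_y$, so the cover has a section. The claim follows.

By Theorem \ref{thm:vmrt}(1) and \eqref{eq:data}, we have $c_1(\cK_y)=(r+1)\,\tau^*\cO(1)$. The Kobayashi--Ochiai theorem gives $(\cK_y,\tau^*\cO(1))\simeq(\P^r,\cO(1))$; this is trivially true if $r=0$. Thus $\tau(\cK_y)$ is a linear subspace. By Theorem \ref{thm:vmrt}(2), $Y_-\simeq\P^{B-1}$ and $\ell$ has degree one on its lines. As $L=\delta\ell$ generates $\Pic(Y_-)$, we get $\delta=1$.

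\medskip\noindent\emph{Step 4: the index of $X$.}
From \eqref{eq:data} we obtain
$$n=B-1+c_-=c_-+c_++d-1,\qquad \dim Y_+=n-c_+=C-1 .$$
Since $c_1(Y_+)=CL$, the source is a projective space too.

By a theorem of Sato \cite{Sa}, a variety with two distinct projective bundle structures over projective spaces is either their product or $\P(T_{\P^m})$ with its two natural projections. Here $\dim E=\dim Y_-+\dim Y_+-d$, so $d$ is $0$ or $1$. Finally,
$$c_1(X)|_{Y_-}=(B+C+2D)L=(c_-+c_+)L=(n+1-d)L .$$
Hence $X$ has index $n+1$ or $n$, and the theorem follows.
\end{proof}

\section{Actions with an isolated extremal point}\label{sec:isolated}

When the sink is a point it gives no conditions on the derivatives of $\Phi$. We obtain them from the next fixed component.

\begin{proposition}\label{prop:isolated}
Assume that $X$ satisfies \eqref{B}, that the action is equalized, and that $Y_-$ is a point. Then $\delta\le3$, and $X$ is $\P^n$, $Q^n$ or $\DE_7(7)$ according as $\delta$ is $1$, $2$ or $3$.
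\end{proposition}

\begin{proof}
\emph{Step 1: the levels.}
By \eqref{eq:betti} there is exactly one fixed component $Y_1$ with $\nu^+(Y_1)=1$. The complement of $X^-(Y_-)\simeq\C^n$ is the prime divisor $\Delta=\overline{X^-(Y_1)}$, and so $L=\cO(\Delta)$. The natural linearization of $\cO(\Delta)$ has weight zero at the sink. Its restriction to $Y_1$ is the normal bundle of $\Delta$. Therefore
\begin{equation}\label{eq:Y1}
\mu(Y_1)=1,\qquad T_1\simeq L|_{Y_1}\ \text{ on }Y_1 .
\end{equation}

An orbit closure with source in $Y_1$ ends at the sink and has $L$-degree one. By Lemma \ref{lem:basic}(2), the summands of $T_X$ on it have degrees $0$, $1$ or $2$, so it is free. Lemmas \ref{lem:chain} and \ref{lem:basic}(1) now show that every integer between $0$ and $\delta$ is the level of some fixed component.

\medskip\noindent\emph{Step 2: the dimensions of the fixed components.}
Write $\varphi_j=\Phi(w^j)$, and let $m+2$ be the index of $X$. All weights at the sink equal $-1$, so
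$$\varphi_1=(m+2)u-n .$$
By \eqref{eq:star}, the polynomial $(\varphi_1+\varphi_2)/2$ takes the value $\nu^+(Y)$ at the level of $Y$. It has degree at most two and takes the values $0$ and $1$ at $u=0$ and $u=1$. Hence it equals $u+\varepsilon u(u-1)/2$ for some $\varepsilon$, and
$$\varphi_2=n-mu+\varepsilon u(u-1).$$
For a component $Y$ of level $u$, the value $\varphi_2(u)$ is the codimension of $Y$. Thus
\begin{equation}\label{eq:dims}
\nu^+(Y)=u+\tfrac12\varepsilon u(u-1),\qquad \dim Y=u\big(m-\varepsilon(u-1)\big).
\end{equation}
In particular $\dim Y_1=m$. If $\delta=1$, then $Y_1$ is the source, so $m=n-1$ and $X\simeq\P^n$.

Assume now that $\delta\ge2$. A component of level two has $\nu^+=\varepsilon+2\ge2$ and dimension $2(m-\varepsilon)$. So $\varepsilon$ is an integer with $0\le\varepsilon\le m$.

Suppose that $m=\varepsilon$. If $\delta=2$, the source is a point and $\varphi_1(2)=n$. Then the index is $n$ and $X\simeq Q^n$. If $\delta\ge3$, then \eqref{eq:dims} at $u=3$ forces $m=\varepsilon=0$, and all fixed points are isolated. An equalized action with isolated fixed points has $b_2=n$ by \cite{TW}. This gives $X\simeq\P^1$, contradicting $\delta\ge3$.

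We are left with the case $m>\varepsilon$. Both $Y_1$ and a component of level two contribute to $b_{2(\varepsilon+2)}(X)$ in \eqref{eq:betti}. By \eqref{B} we get $\varepsilon\ge3$, and hence $m\ge4$.

\medskip\noindent\emph{Step 3: the conditions at $Y_1$.}
Apply \eqref{eq:star} at $Y_1$ with $g^{(i)}=(w^2+w)/2$, for $i=1,2$. By \eqref{eq:Y1} the right-hand side is $L^i$. This gives
\begin{equation}\label{eq:condY1}
2\varphi_3'(1)+3\varphi_2'(1)=12,\qquad \varphi_4''(1)+2\varphi_3''(1)=24 .
\end{equation}
Taking $i=1$ and $g'=w^3-w$, we also find that
\begin{equation}\label{eq:condany}
\varphi_4'(u)=2\varphi_2'(u)
\end{equation}
whenever $u$ is the level of a component of positive dimension.

All weights lie in $\{-1,0,1\}$, so $\varphi_3-\varphi_1$ and $\varphi_4-\varphi_2$ vanish at $u=0,\dots,\delta$. With $q=u(u-1)(u-2)$ we may write
$$\varphi_3=\varphi_1+\alpha q,\qquad \varphi_4=\varphi_2+\big(\beta+\gamma(u-1)\big)q .$$
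We have $q'(1)=-1$, $q''(1)=0$, $\varphi_2'(1)=\varepsilon-m$ and $\varphi_2''=2\varepsilon$. So \eqref{eq:condY1}, and \eqref{eq:condany} at $u=1$, become
\begin{equation}\label{eq:abc}
2\alpha=3\varepsilon-m-8,\qquad \gamma=\varepsilon-12,\qquad \beta=m-\varepsilon .
\end{equation}

\medskip\noindent\emph{Step 4: the case $\delta=2$ is impossible.}
Here the source has dimension $2(m-\varepsilon)>0$, and its weights are $0$ and $1$. Formula \eqref{eq:star} with $g'=w^2-w$ gives $2\varphi_3'(2)=3\varphi_2'(2)$, and \eqref{eq:condany} holds at $u=2$. Since $q'(2)=2$ and $\varphi_2'(2)=3\varepsilon-m$, these two equations read
$$2(m+2+2\alpha)=3(3\varepsilon-m),\qquad 2(\beta+\gamma)=3\varepsilon-m .$$
By \eqref{eq:abc}, the first says that $m=\varepsilon+4$ and the second that $m=\varepsilon+8$.

\medskip\noindent\emph{Step 5: the case $\delta\ge3$.}
Now $\varphi_3-\varphi_1$ and $\varphi_4-\varphi_2$ vanish at $u=3$, so $\alpha=0$ and $\beta+2\gamma=0$. By \eqref{eq:abc} this means $m=3\varepsilon-8$ and $m+\varepsilon=24$, that is,
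$$\varepsilon=8,\qquad m=16 .$$
By \eqref{eq:dims}, there is no component of level four and the components of level three are points. Hence $\delta=3$ and the source is isolated. Finally, $\varphi_1(3)=n$ gives $n=27$, and $X\simeq\DE_7(7)$ by Theorem \ref{thm:bw3}.
\end{proof}

\begin{theorem}\label{thm:main}
If $X$ satisfies \eqref{B} and admits a nontrivial equalized $\C^*$-action, then $X$ is isomorphic to $\P^n$, $Q^n$ or $\DE_7(7)$.
\end{theorem}

\begin{proof}
If both extremal components have positive dimension, apply Theorem \ref{thm:positive}. Otherwise, after inverting the action if necessary, the sink is a point and Proposition \ref{prop:isolated} applies.
\end{proof}

\section{Applications and examples}\label{sec:appl}

Condition \eqref{B} involves only low degrees, so it follows from theorems of Lefschetz type. We draw two consequences and then discuss the hypotheses.

\begin{corollary}\label{cor:lefschetz}
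Let $X$ admit a nontrivial equalized $\C^*$-action. Then $X$ is $\P^n$ or $Q^n$ in each of the following cases:
\begin{enumerate}
\item $b_{2i}(X)\le1$ for $i\le5$; for instance, $X$ has the even Betti numbers of $\P^n$;
\item $X$ embeds in $\P^{n+c}$ with $n\ge c+10$;
\item $X$ is a finite cover of $\P^n$ of degree at most $n-9$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first case follows from Theorem \ref{thm:main}, because $b_{10}(\DE_7(7))=2$. In the second case $b_i(X)=b_i(\P^{n+c})$ for $i\le n-c$, by Barth's theorem \cite{Ba}. For a cover of degree $e$ we have $b_i(X)=b_i(\P^n)$ for $i\le n+1-e$, by Lazarsfeld's theorem \cite{La}. So both cases reduce to the first.
\end{proof}

The second consequence has a hypothesis on the sink alone. It applies, for example, when the sink is a projective space or a complete intersection of dimension at least nine.

\begin{corollary}\label{cor:boundary}
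Let $X$ have an equalized action whose sink satisfies \eqref{B}. If $X$ is neither $\P^n$ nor $Q^n$, then the complement of the vector bundle $X^-(Y_-)\simeq N_-$ has codimension at most four in $X$.
\end{corollary}

\begin{proof}
Otherwise $\nu^+(Y)\ge5$ for every $Y\ne Y_-$, and $X$ satisfies \eqref{B} by \eqref{eq:betti}. The sink has positive dimension. In the proof of Theorem \ref{thm:main}, the variety $\DE_7(7)$ arises only when both extremal components are points. So $X$ is $\P^n$ or $Q^n$.
\end{proof}

\begin{example}
The bound on $b_8$ is needed. The Cayley plane $\DE_6(1)$ and the adjoint variety $\DE_7(1)$ both have $b_2=b_4=b_6=1$ and $b_8=2$. The first has an equalized action whose fixed components are a point, $\mathrm D_5(5)$ and $Q^8$. Its invariants $m=10$ and $\varepsilon=6$ satisfy the first of the two equations in Step 4 of Proposition \ref{prop:isolated}. The second has an equalized action with extremal components $\DE_6(1)$ and inner component $\DE_6(2)$ \cite[Section 7]{ORSW}.
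\end{example}

\begin{example}
When the ends are isolated, it is not enough that the action be equalized there. Let $Z=\DE_8(8)$, the variety of highest root lines in $\mathfrak g=\mathfrak e_8$. It has dimension $57$, and $b_{2i}(Z)=1$ for $i\le5$. Let $X$ be the section of $Z$ by the hyperplane orthogonal to a regular element $\xi$ of a Cartan subalgebra.

The maximal torus acts on $X$, and its fixed points are the root lines $[e_\alpha]$. The affine tangent space $[\mathfrak g,e_\alpha]$ of $Z$ contains the coroot $\alpha^\vee$, which is not orthogonal to $\xi$. So $X$ is smooth at every fixed point, and hence everywhere. By the Lefschetz theorem it satisfies \eqref{B}.

The coroot of the highest root $\theta$ acts on $Z$ with extremal points $[e_{\pm\theta}]$. Up to sign, the tangent weights there are $1$, with multiplicity $56$, and $2$. The direction of weight $2$ is that of $\theta^\vee$, and it is transverse to $X$. Thus the action on $X$ is equalized at its isolated sink and source. However, $X$ has dimension $56$ and index $28$, so it is not on the list of Theorem \ref{thm:main}.
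\end{example}

With arbitrary weights there are also examples with all the Betti numbers of a projective space, such as $\mathrm G_2(2)$ and the Fano threefolds of degrees $5$ and $22$ that appear in \cite{To}. We do not know whether a variety of large dimension with $b_{2i}\le1$ for $i\le6$ and an arbitrary nontrivial $\C^*$-action must be a projective space or a quadric.

\begin{thebibliography}{99}

\bibitem{Ar} C. Araujo. Rational curves of minimal degree and characterizations of projective spaces. \emph{Math. Ann.} 335 (2006), 937--951.

\bibitem{AC} C. Araujo and A.-M. Castravet. Polarized minimal families of rational curves and higher Fano manifolds. \emph{Amer. J. Math.} 134 (2012), 87--107.

\bibitem{Ba} W. Barth. Transplanting cohomology classes in complex-projective space. \emph{Amer. J. Math.} 92 (1970), 951--967.

\bibitem{BB} A. Bia{\l}ynicki-Birula. Some theorems on actions of algebraic groups. \emph{Ann. of Math.} 98 (1973), 480--497.

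\bibitem{CMSB} K. Cho, Y. Miyaoka and N. I. Shepherd-Barron. Characterizations of projective space and applications to complex symplectic manifolds. \emph{Adv. Stud. Pure Math.} 35 (2002), 1--88.

\bibitem{HLW} Z. Hu, K. Liu and X. Wan. Transverse rational curves and the homogeneity of contact Fano manifolds. arXiv:2610.38736.

\bibitem{Hw} J.-M. Hwang. Geometry of minimal rational curves on Fano manifolds. \emph{ICTP Lect. Notes} 6 (2001), 335--393.

\bibitem{JL} T. Jiang and J. Li. Homogeneity of convex rationally connected varieties. arXiv:2612.40929.

\bibitem{Ke} S. Kebekus. Families of singular rational curves. \emph{J. Algebraic Geom.} 11 (2002), 245--256.

\bibitem{Ki} F. Kirwan. \emph{Cohomology of quotients in symplectic and algebraic geometry}. Princeton University Press, 1984.

\bibitem{KO} S. Kobayashi and T. Ochiai. Characterizations of complex projective spaces and hyperquadrics. \emph{J. Math. Kyoto Univ.} 13 (1973), 31--47.

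\bibitem{Ko} J. Koll\'ar. \emph{Rational curves on algebraic varieties}. Springer, 1996.

\bibitem{La} R. Lazarsfeld. A Barth-type theorem for branched coverings of projective space. \emph{Math. Ann.} 249 (1980), 153--162.

\bibitem{Li} H. Li. Certain circle actions on K\"ahler manifolds. arXiv:1211.0920.

\bibitem{LT} H. Li and S. Tolman. Hamiltonian circle actions with minimal fixed sets. arXiv:0905.4049.

\bibitem{Liu} Y. Liu. A characterization of irreducible Hermitian symmetric spaces of tube type by $\C^*$-actions. arXiv:2302.04472.

\bibitem{ORSW} G. Occhetta, E. A. Romano, L. E. Sol\'a Conde and J. A. Wi\'sniewski. Small bandwidth $\C^*$-actions and birational geometry. arXiv:1911.12129.

\bibitem{OS} G. Occhetta and L. E. Sol\'a Conde. Characterizing rational homogeneous spaces via $\C^*$-actions. arXiv:2405.05654.

\bibitem{OAI} OpenAI. Contact Fano manifolds and the LeBrun--Salamon conjecture. Preprint, September 2026.

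\bibitem{Pe} T. Petrie. Smooth $S^1$ actions on homotopy complex projective spaces and related topics. \emph{Bull. Amer. Math. Soc.} 78 (1972), 105--153.

\bibitem{Sa} E. Sato. Varieties which have two projective space bundle structures. \emph{J. Math. Kyoto Univ.} 25 (1985), 445--457.

\bibitem{To} S. Tolman. On a symplectic generalization of Petrie's conjecture. \emph{Trans. Amer. Math. Soc.} 362 (2010), 3963--3996.

\bibitem{TW} S. Tolman and J. Weitsman. On semifree symplectic circle actions with isolated fixed points. \emph{Topology} 39 (2000), 299--309.

\end{thebibliography}
\end{document}
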